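\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}_{DE}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fro}[1]{\left\|#1\right\|_{\mathrm F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Stability in Blind Deconvolution\\ at the Identifiability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blind deconvolution (BD) with generic bases or frames has a unique solution once the number of samples $n$ reaches a threshold $N$. For subspace constraints of dimensions $m_1$ and $m_2$, the threshold for all pairs is $N=2(m_1+m_2)-4$. Existing stability results near $N$ give either a H\"older estimate with a small exponent or a Lipschitz estimate with an unspecified constant. We prove an explicit Lipschitz estimate for random complex bases or frames, for every $n\ge N$, under subspace, mixed, or sparsity constraints. For subspace constraints the constant is independent of the dimensions as soon as $n\ge(1+\varepsilon)N$, and some such oversampling is necessary. We also determine how stability is lost closer to the threshold. For Gaussian bases with comparable $m_1,m_2$ and $k=n-N+1=o(N)$, the optimal Lipschitz constant of the inverse map is $\binom{m_1+m_2}{m_1}^{(1+o(1))/k}$ with high probability. Finally, we show that $N$ is the exact threshold for generic identifiability in every scenario, for real as well as complex signals.
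\end{abstract}

\section{Introduction}
Blind deconvolution (BD) asks for two vectors in $\C^n$ given their circular convolution. The problem is meaningful only under a prior, and the usual priors place each vector in a subspace or make it sparse over a dictionary. Lifting \cite{ARR} turns BD into the recovery of a rank-one matrix from linear measurements.

Let $d$ be the sum of the two subspace dimensions or sparsity levels. Li, Lee and Bresler \cite{LLB} proved that, for almost all bases or frames, $n>d$ samples identify a given pair and $n>2d$ samples identify all pairs. For random bases they also proved stability on bounded sets, with H\"older exponents $1-d/n$ and $1-2d/n$. These exponents are close to zero when $n$ is close to the bounds.

Kech and Krahmer \cite{KK} lowered the sample complexity for all pairs to $2d-4$ for subspace constraints, and to $2d-2$ otherwise. They proved that these numbers are optimal over $\C$, in the second case among stably injective maps. Their inverse map is Lipschitz, but the constant is not estimated. For a given pair, $n\ge d$ suffices; see \cite{KK} and the general theorem of \cite{GGU}. Quantitative guarantees need more samples. For example, dimension-free bounds for real Gaussian rank-one measurements are known for $n\ge Cd$ with a large constant $C$ \cite{CZ,CCD}.

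In this paper we estimate the Lipschitz constant for every $n$ at or above the identifiability threshold $N$. The estimate is governed by $k=n-N+1$ and by the degree $\Delta$ of the variety containing the differences of lifted signals. Up to factors polynomial in $n/k$ and a logarithm, the constant is at most $\Delta^{1/(2k)}$. For subspace constraints we prove that this exponential rate is attained throughout the range $k=o(N)$. In particular, with two Gaussian subspaces of dimension $m$ and $n=4m-4$ samples, BD is injective but amplifies the worst perturbation by $4^{m+o(m)}$. With $n\ge(4+\varepsilon)m$ samples the amplification is bounded.

An analogous exponential rate at the threshold of real phase retrieval was recently found by Shmalo \cite{Sh} and H\"aggblom \cite{Ha}. That problem reduces to the least singular values of finitely many submatrices. Here the relevant points are the solutions of a random polynomial system, and different arguments are needed. Bounding condition numbers through degrees is an established idea; see Beltr\'an and Pardo \cite{BP}. We combine it with Lelong's monotonicity formula. This accommodates the structured measurements of BD and avoids the factor exponential in $n$ that covering arguments lose.

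Section~\ref{sec:prob} states the problem and Section~\ref{sec:main} the results. Section~\ref{sec:mr} proves a stability theorem for low-rank matrix recovery. Section~\ref{sec:proof} proves the main results, and Section~\ref{sec:con} concludes.

\section{Problem Statement}\label{sec:prob}
\subsection{Notations}
We write $F$ for the unitary DFT matrix, $\circledast$ for circular convolution, and $P_U$ for the orthogonal projection onto $U$. The norm $\norm{\cdot}_2$ is Euclidean for vectors and spectral for matrices, and $\fro{\cdot}$ is the Frobenius norm. A standard Gaussian vector has independent entries with density $\pi^{-1}e^{-|z|^2}$ on $\C$. An algebraic cone is the zero set of a family of homogeneous polynomials. Its dimension is its complex affine dimension. The letters $c,C$ denote positive absolute constants that may change from line to line.

\subsection{Blind Deconvolution}
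Let $D\in\C^{n\times m_1}$ and $E\in\C^{n\times m_2}$, where $m_1,m_2\ge2$. We observe $z=(Dx)\circledast(Ey)$, where $x$ and $y$ have at most $s_1$ and $s_2$ nonzero entries, and $1\le s_i\le m_i$. The constraints are called \emph{subspace}, \emph{mixed}, or \emph{sparsity} constraints according as $s_i=m_i$ holds for both indices, for one, or for neither. Put
\[
d=s_1+s_2,\qquad \Omega=\{xy^T:\norm{x}_0\le s_1,\ \norm{y}_0\le s_2\}.
\]
Let $\G$ be the linear map with $\G(xy^T)=(Dx)\circledast(Ey)$. If $a_j^*$ and $b_j^T$ are the $j$th rows of $FD$ and $FE$, then
\[
F\G(M)=\sqrt n\,\A(M),\qquad \A(M)=(a_j^*Mb_j)_{j=1}^n .
\]

\subsection{Identifiability up to Scaling}
We follow the terminology of \cite{LLB}. \emph{Weak identifiability} at a fixed nonzero $M_0=x_0y_0^T\in\Omega$ means that no other element of $\Omega$ has the same image under $\G$. \emph{Strong identifiability} means that $\G$ is injective on $\Omega$. In the real problem, $D$, $E$ and all coefficient vectors are real.

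\subsection{Stable Recovery}
Let $\mathcal K=\Omega-M_0$ in the weak case and $\mathcal K=\Omega-\Omega$ in the strong case. Define
\[
\sigma=\inf_{M\in\mathcal K\setminus\{0\}}\frac{\norm{\G(M)}_2}{n\fro{M}}
=\inf_{M\in\mathcal K\setminus\{0\}}\frac{\norm{\A(M)}_2}{\sqrt n\fro{M}} .
\]
For standard Gaussian $D$ and $E$, the map $\G/n$ is an isometry in the mean. The optimal Lipschitz constant of its inverse is $1/\sigma$. If $z=\G(M_0)+e$, every least squares solution $\widehat M\in\Omega$ satisfies $\|\widehat M-M_0\|_{\mathrm F}\le2\norm{e}_2/(n\sigma)$. The two cases correspond to single point and uniform stability in \cite{LLB}, without the restriction to a ball.

\section{Main Results}\label{sec:main}
Table~\ref{tab} defines $N$ and $\Delta$. For $n\ge N$ we write $k=n-N+1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lcc}
\hline
 & $N$ & $\Delta$\\ \hline
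Weak, all constraints & $d$ & $\binom{m_1}{s_1}\binom{m_2}{s_2}\binom{d-2}{s_1-1}$\\
Strong, subspace & $2d-4$ & $\frac{(d-3)!\,(d-4)!}{(m_1-1)!\,(m_1-2)!\,(m_2-1)!\,(m_2-2)!}$\\
Strong, mixed or sparsity & $2d-2$ & $\bigl[\binom{m_1}{s_1}\binom{m_2}{s_2}\binom{d-2}{s_1-1}\bigr]^2$\\ \hline
\end{tabular}
\caption{Thresholds and degrees.}\label{tab}
\end{table}

\subsection{Identifiability Results}
\begin{theorem}[Exact Thresholds]\label{thm:id}
In every row of Table~\ref{tab} the following hold.
\begin{enumerate}
\item If $n\ge N$, identifiability holds for almost all $(D,E)$, in both the complex and the real problem.
\item If $n<N$, it fails for almost all $(D,E)$ in the complex problem, and on a nonempty open set of $(D,E)$ in the real problem.
\end{enumerate}
\end{theorem}
Part 1 and much of the complex converse are essentially known \cite{KK,GGU}. What we add is the real converse, and the converse for generic dictionaries in the last row without a stability hypothesis.

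\subsection{Stability Results}
Our assumption on the complex bases or frames is the following.
\begin{quote}
(H) The $2n$ vectors $a_j,b_j$ are independent. Their inner products with any fixed unit vector have densities on $\C$ bounded by $1/\pi$.
\end{quote}
Standard Gaussian $D$ and $E$ satisfy (H). So does the model of \cite{LLB}, in which $a_j$ and $b_j$ are uniform on balls of radius $R$, after $D$ and $E$ are multiplied by $\sqrt{m_1}/R$ and $\sqrt{m_2}/R$.

\begin{theorem}[Lipschitz Stability]\label{thm:st}
Assume \textup{(H)} and $n\ge N$. In every row of Table~\ref{tab},
\begin{equation}\label{eq:tail}
\Prob[\sigma\le t]\le\Delta\Bigl(724\,(n/k)^4\,t^2\ln\tfrac1t\Bigr)^k,\qquad 0<t\le\tfrac12 .
\end{equation}
If $D$ and $E$ are standard Gaussian, then also $\Prob[\sigma\le t]\ge(t^2/8)^k$ for these $t$, and $\E\sigma^2\le k/n$.
\end{theorem}
Thus the exponent $2k$ of $t$ is optimal.

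\begin{corollary}\label{cor}
Assume \textup{(H)} and let $0<\varepsilon\le1$. If $k\ge\varepsilon(N+\ln\Delta)$, then $\sigma\ge e^{-7/\varepsilon}$ with probability at least $1-e^{-k}$. For subspace constraints, $n\ge(1+\varepsilon)N$ gives $\sigma\ge e^{-21/\varepsilon}$ with the same probability.
\end{corollary}
On the other hand, $\E\sigma^2\le k/n$ shows that $\sigma\to0$ in probability for Gaussian bases whenever $n/N\to1$. The next theorem gives the rate.

\begin{theorem}[Exact Rate]\label{thm:rate}
Consider the strong case with subspace constraints and standard Gaussian $D,E$. Let $d\to\infty$ with $\min(m_1,m_2)\ge\gamma d$ for a fixed $\gamma>0$, and let $1\le k=o(d)$. Then
\[
\frac{k\ln(1/\sigma)}{\ln\binom{m_1+m_2}{m_1}}\longrightarrow1\qquad\text{in probability.}
\]
\end{theorem}
For $m_1=m_2=m$ and $n=4m-5+k$, this reads $\sigma=4^{-(1+o(1))m/k}$. So the second, third, \dots\ sample counted from the threshold reduces the exponent to one half, one third, \dots\ of its value at the threshold.

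\section{Stability in Low-Rank Matrix Recovery}\label{sec:mr}
We begin with a standard dimension count; compare \cite{GGU}.

\begin{lemma}\label{lem:drop}
Let $X$ be an algebraic cone of matrices with $\dim X\le n$. The pairs $(D,E)$ with $X\cap\ker\A\ne\{0\}$ form a proper algebraic set, which has probability zero under \textup{(H)}.
\end{lemma}
\begin{proof}
The set is algebraic because $X$ is the cone over a projective variety. Under (H), $a_j^*Mb_j\neq0$ almost surely for any fixed $M\ne0$. Apply this to one nonzero point of each component of the cone cut out by the first $j-1$ equations. It follows that each equation almost surely lowers the dimension, until only $\{0\}$ remains.
\end{proof}

\begin{theorem}\label{thm:mr}
Let $X\subset\C^{q_1\times q_2}$ be an irreducible algebraic cone of dimension $N\ge1$ and degree $\delta$, consisting of matrices of rank at most two. Assume \textup{(H)}, $n\ge N$, and $q_1+q_2\le2n+2$. Put $k=n-N+1$. For $0<t\le1/2$,
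\[
\Prob\bigl[\exists M\in X\setminus\{0\}:\norm{\A(M)}_2\le t\sqrt n\fro{M}\bigr]\le\delta\Bigl(724\,(n/k)^4\,t^2\ln\tfrac1t\Bigr)^k .
\]
\end{theorem}
\begin{proof}
Put $p=N-1$. Let $h(x)=x\ln(e/x)$ for $0<x\le1$, and $h(x)=1$ for $x>1$. If $\norm{M}_2\ge1$, there is a unit vector $v$ with $\norm{Mb}_2\ge|v^*b|$ for all $b$. Integrating first over $a_j$, we get from (H), for $\lambda>0$,
\begin{equation}\label{eq:lap}
\E e^{-\lambda|a_j^*Mb_j|^2}\le\E\min\Bigl(1,\frac1{\lambda|v^*b_j|^2}\Bigr)\le\int_0^1\min\Bigl(1,\frac1{\lambda s}\Bigr)\,ds=h(1/\lambda).
\end{equation}

Fix unit vectors $u,v$ and let $X_{uv}=\{M\in X:u^*Mv=1\}$. If this set is nonempty, it has pure dimension $p$ and degree at most $\delta$, and its elements satisfy $\norm{M}_2\ge1$. By Lemma~\ref{lem:drop}, $\A$ is almost surely a finite map on $X$. Hence $Y=\A(X_{uv})$ is an algebraic subset of $\C^n$ of pure dimension $p$. Define
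\[
I=\int_Ye^{-\lambda\norm{z}_2^2}\,dV(z).
\]
By Wirtinger's formula, $dV$ is the sum of the pullbacks of Lebesgue measure under the coordinate projections to $\C^S$, $|S|=p$. Therefore
\[
I\le\sum_{|S|=p}\int_{\C^S}e^{-\lambda\norm{w}_2^2}\sum_{M\in X_{uv}:\ \A_S(M)=w}e^{-\lambda\norm{\A_{S^c}(M)}_2^2}\,dw,
\]
where $\A_S$ consists of the measurements indexed by $S$. For almost every $w$ the inner sum is finite, and then it has at most $\delta$ terms by B\'ezout's theorem. The matrices in this sum do not depend on the $k$ measurements in $S^c$. By \eqref{eq:lap},
\[
\E I\le\binom nk\,\delta\,(\pi/\lambda)^p\,h(1/\lambda)^k .
\]
If $Y$ contains a point of norm at most $\rho$, Lemma~\ref{lem:lelong} gives $I\ge(\pi/\lambda)^pe^{-\lambda\rho^2}$. Markov's inequality with $\lambda=k/\rho^2$ yields
\begin{equation}\label{eq:slice}
\Prob\bigl[\exists M\in X_{uv}:\norm{\A(M)}_2\le\rho\bigr]\le\delta\bigl(e^2(n/k)\,h(\rho^2/k)\bigr)^k .
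\end{equation}

Now draw $u,v$ uniformly from the unit spheres, independently of each other and of $\A$. Let $\alpha=k/(k+2n)\ge k/(3n)$. A uniform unit vector in $\C^q$ has squared inner product at least $\alpha$ in modulus with a fixed unit vector with probability at least $(1-\alpha)^{q-1}$. So for fixed $M\in X$, the inequality $|u^*Mv|\ge\alpha\norm{M}_2\ge\alpha\fro{M}/\sqrt2$ holds with probability at least $(1-\alpha)^{2n}\ge e^{-k}$.

Apply this to a matrix $M$ witnessing the event in the theorem, and rescale $M$ into $X_{uv}$. Conditionally on that event, the event in \eqref{eq:slice} occurs with probability at least $e^{-k}$ when $\rho^2=18n^3t^2/k^2$. Thus the required probability is at most $\delta(e^3(n/k)h(x))^k$, where $x=18(n/k)^3t^2$. Finally, $h(x)\le2x\ln(1/t)$ and $36e^3<724$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}
For supports $S=(S_1,S_2)$ of sizes $s_1,s_2$, let $\Omega_S$ be the corresponding part of $\Omega$. It is a Segre cone of dimension $d-1$ and degree $\binom{d-2}{s_1-1}$. Degrees multiply in products and do not increase under linear maps. Hence $\mathcal K$ is covered by irreducible algebraic cones of dimension at most $N$ whose degrees sum to at most $\Delta$:
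\begin{itemize}
\item the closures of $\Omega_S+\C M_0$, in the weak case;
\item the closures of $\Omega_S-\Omega_{S'}$, in the strong mixed or sparsity case;
\item the cone of all matrices of rank at most two, in the strong subspace case. This cone equals $\mathcal K$ and has dimension exactly $N$ and degree exactly $\Delta$ \cite[Prop.~12.2, Ex.~19.10]{Har}.
\end{itemize}
Each cone consists of matrices of rank at most two, supported on a $q_1\times q_2$ block with $q_1+q_2\le2N+2$.

\subsection{Proof of Theorem \ref{thm:id}}
Part 1 follows from Lemma~\ref{lem:drop}, since the real points of a proper algebraic set also have measure zero.

For part 2, we choose supports and a polynomial map $\psi$ into $\mathcal K$, of the form $xy^T-M_0$ or $xy^T-x'y'^T$. We require that $K=(\C\setminus\{0\})\cdot\operatorname{im}\psi$ have dimension $N$ and generic rank two.
\begin{itemize}
\item In the strong subspace case there is nothing to choose.
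\item In the weak case, take $S$ such that $\Omega_S$ contains some $xy^T$ with $x\nparallel x_0$ and $y\nparallel y_0$. The irreducible cone $\overline K$ then strictly contains $\Omega_S$, so it has dimension $d$.
\item In the last case we argue as in \cite{KK}. Say $s_1<m_1$. Take $S_1\ne S_1'$, and take $S_2\ne S_2'$ if $s_2=1$. Two rows of a generic $xy^T-x'y'^T$, indexed in $S_1\setminus S_1'$ and $S_1'\setminus S_1$, determine $y$ and $y'$ up to scale. These vectors are independent, so both summands are determined. Hence $\dim K=2d-2$.
\end{itemize}

Any $N-1$ measurements vanish at some nonzero $M\in\overline K$. The set $\overline K\setminus K$ lies in an algebraic cone of dimension at most $N-1$, so $M\in K$ almost surely by Lemma~\ref{lem:drop}. Thus $\mathcal K$ almost surely contains a nonzero solution. Discarding measurements proves the complex statement for all $n<N$.

Almost surely this solution also satisfies $Mb_j\ne0$ for all $j$. Indeed, counting ranks one and two separately, the set $\{(M,b):M\in\overline K\setminus\{0\},\ Mb=0\}$ has dimension at most $N+m_2-2$. Its fiber over a generic $b_j$ has dimension at most $N-2$, and Lemma~\ref{lem:drop} applies to the other $N-2$ measurements.

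For the real statement, let $n<N$ and consider
\[
\mathcal V=\{(\omega,E,D):\ \psi(\omega)b_j\neq0\text{ for all }j,\ \ \G(\psi(\omega))=0\}.
\]
The first condition says that the linear map $D\mapsto\G(\psi(\omega))$ is onto $\C^n$. The coefficients of this map are real polynomials in $(\omega,E)$. So $\mathcal V$ is a vector bundle, defined over $\mathbb R$, over a Zariski open subset of an affine space. It is smooth and irreducible, and its real points are Zariski dense. We have shown that its projection to $(D,E)$ is dominant. The projection is therefore a submersion on a nonempty Zariski open set, hence at some real point. By the implicit function theorem, the image of the real points contains an open set of real $(D,E)$. \qed

\subsection{Proof of Theorem \ref{thm:st} and Corollary \ref{cor}}
Apply Theorem~\ref{thm:mr} to each covering cone and add the bounds. A cone of dimension less than $N$ has a larger value of $k$. This only improves its bound when the bracket in \eqref{eq:tail} is at most one, and otherwise \eqref{eq:tail} is trivial.

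In the Gaussian case, condition on the first $N-1$ measurements. By the preceding proof they vanish at some $M$ with $\fro{M}=1$ that is a multiple of an element of $\mathcal K$. Each of the other $k$ measurements of $M$ has second moment one, so $\E\sigma^2\le k/n$. Each also has modulus at most $t$ with probability at least $\Prob[\norm{Mb_j}_2^2\le2](1-e^{-t^2/2})\ge t^2/8$. Independence gives the lower tail bound.

For the corollary, note that $n/k\le2/\varepsilon$ and $\Delta^{1/k}\le e^{1/\varepsilon}$. With $t=e^{-7/\varepsilon}$, the right side of \eqref{eq:tail} is at most $(81088\,\varepsilon^{-5}e^{-13/\varepsilon})^k\le e^{-k}$. For subspace constraints $\Delta\le4^d\le4^N$, so $k\ge\varepsilon N$ implies $k\ge(\varepsilon/3)(N+\ln\Delta)$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}
By symmetry assume $m_1\ge m_2$. Let $p=N-1=2d-5$, and let $\A_0$ consist of the first $p$ measurements. Call two subspaces \emph{$\theta$-separated} if every unit vector of one is at distance more than $\theta$ from the other. This is a condition on the smallest principal angle, so it is symmetric.

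\begin{lemma}\label{lem:sep}
For each $\varepsilon>0$ there is $\theta>0$ such that, with probability $1-o(1)$, $\ker\A_0$ contains at least $\Delta e^{-\varepsilon d}$ matrices of rank two with pairwise $\theta$-separated column spaces.
\end{lemma}

We first deduce the theorem. We have $\ln\Delta=2\ln\binom d{m_1}+O(\ln d)$, and this is of order $d$. Put $t=\Delta^{-(1+\varepsilon)/(2k)}$ in \eqref{eq:tail}. Since $k=o(d)$, the bound becomes $\Delta^{-\varepsilon}e^{O(k\ln(d/k))}=o(1)$. So $2k\ln(1/\sigma)\le(1+\varepsilon)\ln\Delta$ with probability $1-o(1)$.

Conversely, let $\varepsilon$ be small and let $M_i$ be the matrices of Lemma~\ref{lem:sep}, with $\fro{M_i}=1$. Condition on $\A_0$ and on the last $k$ vectors $b_j$. Apply Lemma~\ref{lem:fill} with $g_j=a_j$, $w_{ij}=M_ib_j/\norm{M_ib_j}_2$ and $\tau^{2k}=e^{2\varepsilon d}/\Delta$. With probability $1-o(1)$, some $i$ satisfies
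\[
\norm{\A(M_i)}_2^2\le\tau^2\sum_{j>p}\norm{M_ib_j}_2^2\le\tau^2\norm{E}_2^2\le C\tau^2d .
\]
Hence $\sigma\le C\tau$, and $2k\ln(1/\sigma)\ge\ln\Delta-2\varepsilon d-Ck$. Since $\varepsilon$ is arbitrary, the theorem follows. \qed

\begin{proof}[Proof of Lemma \ref{lem:sep}]
A \emph{zero} is a matrix $M\in\ker\A_0$ with rank at most two and $\fro{M}=1$, counted up to a phase. The distance between zeros is $\min_{|\zeta|=1}\fro{M-\zeta M'}$. By Lemma~\ref{lem:drop}, almost surely no zero has rank one. Also no zero satisfies $Mb_j=0$ for some $j\le p$, since that condition defines a cone of dimension $p-1$. At all other matrices, $(a_j)_{j\le p}\mapsto\A_0(M)$ is onto. By Sard's theorem the intersection is almost surely transversal, so there are exactly $\Delta$ zeros.

Let $\mathcal E$ be the event that the matrices with rows $a_j^*$ and $b_j^T$, $j\le p$, have spectral norms at most $C\sqrt d$. It has probability $1-o(1)$. On $\mathcal E$, the Cauchy--Schwarz inequality gives
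\begin{equation}\label{eq:l1}
\norm{\A_0(H)}_1\le Cd\fro{H}\qquad\text{whenever }\operatorname{rank}H\le4 .
\end{equation}
We also use two elementary bounds. If $\xi$ is complex Gaussian with variance $v^2$ and $\beta$ is standard Gaussian, then
\begin{equation}\label{eq:sb}
\E e^{-|\xi|/\theta}\le\min(1,2\theta^2/v^2),\qquad \norm{\min(1,x/|\beta|^2)}_{L^{8/7}}\le(8x)^{7/8}.
\end{equation}

\emph{Step 1: zeros are far from rank one.}
Let $\mu(M)$ be the second singular value. Take a $\theta$-net of the unit rank-one matrices, of size $(C/\theta)^{2d}$. If $\mathcal E$ holds and a zero has $\mu(M)\le\theta$, then \eqref{eq:l1} gives a net point $R$ with $\norm{\A_0(R)}_1\le C\theta d$. By \eqref{eq:sb}, $\E e^{-|a^*Rb|/\theta}\le C\theta^{7/4}$. Markov's inequality and a union bound show that the probability is at most $C^d\theta^{7p/4-2d}$. Hence, for an absolute $c_0>0$, all zeros satisfy $\mu(M)\ge c_0$ with probability $1-o(1)$.

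\emph{Step 2: the Jacobian at a typical zero.}
Let $M$ be a unit matrix of rank two, with column space $U$ and with $V=(\ker M)^\perp$. The projective tangent space at $M$ is the $p$-dimensional space
\[
\mathcal T=\{H:\ P_{U^\perp}HP_{V^\perp}=0,\ \operatorname{tr}(M^*H)=0\}.
\]
Let $J$ be the restriction of $\A_0$ to $\mathcal T$. Let $\Prob_M$ be the law of $p$ independent pairs $(a,b)$, each conditioned on $a^*Mb=0$. Explicitly, $b$ has density $\norm{Mb}_2^{-2}/Z_M$ relative to the Gaussian law, and given $b$, the vector $a$ is standard Gaussian on $(Mb)^\perp$. The same description holds with the roles of $a$ and $b$ exchanged. If $\mu(M)\ge c_0$, then $1\le Z_M\le c_0^{-2}$.

By the Kac--Rice formula \cite[Ch.~6]{AW}, applied conditionally on the $b_j$, the expected number of zeros with a property $\mathcal B$ is
\[
\int(Z_M/\pi)^p\,\E_M\bigl[|\det J|^2\mathbf 1_{\mathcal B}\bigr]\,d\mathrm{vol}(M),
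\]
integrated over the projective manifold of rank-two matrices. Without the indicator, this equals $\Delta$. Therefore
\begin{equation}\label{eq:kr}
\E\#\{\text{zeros with }\mu\ge c_0\text{ and }\mathcal B\}\le\Delta\sup_{\mu(M)\ge c_0}\mathbb Q_M(\mathcal B),\qquad
d\mathbb Q_M=\frac{|\det J|^2\,d\Prob_M}{\E_M|\det J|^2}.
\end{equation}

Fix $M$ with $\mu(M)\ge c_0$. Let $\Sigma$ be the second moment matrix of a row of $J$ under $\Prob_M$. For a unit $H\in\mathcal T$,
\[
\langle H,\Sigma H\rangle=Z_M^{-1}\,\E\bigl[\Gamma/\norm{Mb}_2^4\bigr],\qquad\Gamma=\norm{Mb}_2^2\norm{Hb}_2^2-|b^*M^*Hb|^2,
\]
where $b$ is standard Gaussian. Wick's formula gives
\[
\E\Gamma=1+\fro{MH^*}^2-\fro{M^*H}^2\ge1-\norm{M}_2^2\ge c_0^2 .
\]
Since $\E[\Gamma\norm{Mb}_2^4]\le C$, the Cauchy--Schwarz inequality yields $\Sigma\succeq cI$.

Let $\mathsf e_j$ denote the $j$th elementary symmetric function of the eigenvalues. The rows of $J$ are i.i.d., so the Cauchy--Binet formula gives $\E_M\mathsf e_q(J^*J)=\binom pq\,q!\,\mathsf e_q(\Sigma)$. Consequently
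\[
\E_{\mathbb Q_M}\mathsf e_j\bigl((J^*J)^{-1}\bigr)\le\frac{\E_M\mathsf e_{p-j}(J^*J)}{p!\det\Sigma}=\frac{\mathsf e_j(\Sigma^{-1})}{j!}\le\Bigl(\frac{Cd}{j^2}\Bigr)^j .
\]
Let $\lambda_1\le\dots\le\lambda_p$ be the singular values of $J$. Then $\lambda_j^{-2j}\le\mathsf e_j((J^*J)^{-1})$. Apply Markov's inequality with failure probability $2^{-j}/d$ for each $j$. With $\mathbb Q_M$-probability at least $1-1/d$,
\begin{equation}\label{eq:sv}
\lambda_1\ge c/d,\qquad\lambda_j\ge cj/\sqrt d\quad\text{for all }j\ge\ln d .
\end{equation}

\emph{Step 3: zeros with nearly intersecting column spaces.}
Fix $0<\kappa<1$ and $\theta\le c\kappa$. Call $M$ \emph{crowded} if $\mathcal E$ holds and there is a zero $M'$ such that
\begin{itemize}
\item the column space of $M'$ is not $\theta$-separated from $U$, and
\item $\fro{M'-P_UM'P_V}\ge\kappa$.
\end{itemize}
Such an $M'$ is within $C\theta$ of a matrix $R=uy^*+xv^*$, where $u,x,y,v$ range over $\theta$-nets of the unit balls of $U,\C^{m_1},\C^{m_2},\C^{m_2}$. Since $m_1\ge m_2$, there are at most $(3/\theta)^{3d+4}$ such matrices. By \eqref{eq:l1}, $\norm{\A_0(R)}_1\le C\theta d$. Moreover $\fro{R-P_URP_V}\ge\kappa/2$, so $P_{U^\perp}R$ or $RP_{V^\perp}$ has spectral norm at least $\kappa/6$.

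Suppose the former holds; the other case follows by exchanging $a$ and $b$. Under $\Prob_M$ and given $b$, the variance of $a^*Rb$ is at least $(\kappa/6)^2|w^*b|^2$ for a fixed unit vector $w$. By \eqref{eq:sb},
\[
\E_Me^{-|a^*Rb|/\theta}\le C\,\E\Bigl[\norm{P_Vb}_2^{-2}\min\Bigl(1,\frac{72\theta^2}{\kappa^2|w^*b|^2}\Bigr)\Bigr].
\]
Choose an orthonormal basis $v_1,v_2$ of $V$ with $v_2\perp w$. Integrating over $v_2^*b$ replaces $\norm{P_Vb}_2^{-2}$ by at most $1+\ln(1+|v_1^*b|^{-2})$, which has a finite eighth moment. H\"older's inequality and \eqref{eq:sb} bound the expectation by $C(\theta/\kappa)^{7/4}$. For large $d$ it follows that
\[
\Prob_M[\text{crowded}]\le(3/\theta)^{3d+4}\,C^d\,(\theta/\kappa)^{7p/4}\le(C\kappa^{-4}\theta^{1/3})^d .
\]

A row of $J$ has squared norm at most $\norm{P_Ua}_2^2\norm{b}_2^2+\norm{a}_2^2\norm{P_Vb}_2^2$. The square of this quantity has $\Prob_M$-mean at most $Cd^2$. Hadamard's inequality gives $\E_M|\det J|^4\le(Cd^2)^p$, while $\E_M|\det J|^2=p!\det\Sigma\ge(cd)^p$. By Cauchy--Schwarz,
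\[
\mathbb Q_M[\text{crowded}]\le C^d\,\Prob_M[\text{crowded}]^{1/2}\le e^{-d}
\]
once $\theta$ is small enough in terms of $\kappa$.

Call a zero \emph{good} if $\mu(M)\ge c_0$, it satisfies \eqref{eq:sv}, and it is not crowded. By Step 1, \eqref{eq:kr} and Markov's inequality, with probability $1-o(1)$ the event $\mathcal E$ holds and at least $\Delta/2$ zeros are good. We assume this from now on.

\emph{Step 4: good zeros do not cluster.}
Let $\nu(r)$ be the largest number of good zeros within distance $r$ of a good zero. We claim that, for a small absolute $r_0>0$,
\begin{equation}\label{eq:nu}
\nu(r)\le\exp(Cr^{1/4}d),\qquad r\le r_0 .
\end{equation}
Let $M$ be good, and let $M'$ be a zero with $\fro{M'-M}\le r$. Decompose
\[
M'=\operatorname{tr}(M^*M')M+H+R,\qquad H\in\mathcal T,\quad R=P_{U^\perp}M'P_{V^\perp},
\]
with the phase of $M'$ chosen so that the trace is nonnegative. Then $\fro{H}\le r$. The block of $M'$ from $V$ to $U$ has singular values at least $c_0/2$. Since $M'$ has rank two, its Schur complement vanishes, which gives $\fro{R}\le C\fro{H}^2$. Thus $\fro{M'-M-H}\le Cr^2$. As $JH=-\A_0(R)$, inequality \eqref{eq:l1} gives
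\[
\norm{JH}_1\le Cd\fro{H}^2 .
\]
If $M'\ne M$, then $H\ne0$, and $\lambda_1\ge c/d$ forces $r\ge c_1d^{-2}$ for an absolute $c_1>0$. So $\nu(r)=1$ for $r<c_1d^{-2}$.

For $c_1d^{-2}\le r\le r_0$, put $q=\lceil r^{1/3}d\rceil$, so that $\ln d\le q<p$. Let $S$ index the $q$ largest coordinates of $JH$ in modulus. The other coordinates have Euclidean norm at most $\norm{JH}_1/\sqrt q\le Cdr^2/\sqrt q$. Let $L_S$ be the sum of $J^{-1}(\C^S)$ and the span of the right singular vectors belonging to $\lambda_1,\dots,\lambda_q$. Then $\dim L_S\le2q$, and by \eqref{eq:sv},
\[
\operatorname{dist}(H,L_S)\le\frac{Cdr^2}{\sqrt q\,\lambda_q}\le Cr^{3/2}.
\]
Cover the ball of radius $r$ in each $L_S$ by $17^{4q}$ balls of radius $r/8$. If $r_0$ is small, this splits the zeros within distance $r$ of $M$ into at most $\binom pq17^{4q}\le\exp(Cr^{1/4}d)$ sets of diameter at most $r/2$. Hence $\nu(r)\le\exp(Cr^{1/4}d)\,\nu(r/2)$. Iterating proves \eqref{eq:nu}.

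\emph{Step 5: selection.}
Let $M$ be good. Every zero whose column space is not $\theta$-separated from $U$ lies within $\kappa$ of the unit ball of the four-dimensional space $\{P_UHP_V\}$. These zeros can be split into $(3/\kappa)^8$ sets of diameter at most $4\kappa$. So at most $(3/\kappa)^8\nu(4\kappa)$ of them are good. By \eqref{eq:nu}, this is at most $e^{\varepsilon d}/2$ if $\kappa$ is small in terms of $\varepsilon$ and $d$ is large. A greedy selection among the good zeros completes the proof.
\end{proof}

\section{Conclusions}\label{sec:con}
With random complex bases or frames, BD satisfies an explicit Lipschitz estimate for every sample size at which it is generically identifiable. For subspace constraints, any fixed proportion of extra samples makes the estimate dimension-free. Closer to the threshold, the instability is measured exactly by the degree of the rank-two variety.

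The exact rate is proved only for uniform stability with Gaussian subspaces of comparable dimensions. In the other cases we do not claim that the factor $\Delta$ in \eqref{eq:tail} is optimal, and we have not optimized the power of $n/k$. Quantitative stability for real bases at the threshold remains open here, as does the question whether specially designed bases can avoid exponential instability.

\appendix
\section{Concentration of Measure}
The next proof combines two familiar devices: an energy increment argument, and the exposure of a Gaussian vector in independent pieces.

\begin{lemma}\label{lem:fill}
Fix $\theta,\varepsilon\in(0,1)$, and let $d\to\infty$ with $1\le k=o(d)$. Let $U_i$, $i\in\mathcal I$, be pairwise $\theta$-separated two-dimensional subspaces of $\C^m$. Let $w_{ij}\in U_i$, $j\le k$, be unit vectors, and let $g_1,\dots,g_k$ be independent standard Gaussian vectors. Suppose that $0<\tau<1$, $|\mathcal I|\le e^{2d}$ and $|\mathcal I|\tau^{2k}\ge e^{\varepsilon d}$. Then, with probability $1-o(1)$ uniformly in these data, some $i$ satisfies $|g_j^*w_{ij}|\le\tau$ for all $j$.
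\end{lemma}
\begin{proof}
Put
\[
l_0=\Bigl\lceil\frac{20\ln(1/\tau)}{\ln d}\Bigr\rceil,\qquad r=\tau^{1/l_0}\ge d^{-1/20},\qquad\eta=d^{-1/4},\qquad L=\ln^3d .
\]
Write $g_j=\sum_{l<l_0}\alpha r^lg_{jl}$, where the $g_{jl}$ are independent standard Gaussian vectors and $0<\alpha\le1$. We reveal these vectors one at a time. The number of stages is $kl_0\le k+20d/\ln d=o(d)$.

We maintain a set $T$ of surviving indices, initially $\mathcal I$. At stage $(j,l)$ write $g=g_{jl}$, $w_i=w_{ij}$, and
\[
\xi_i=\zeta_i+g^*w_i,\qquad\zeta_i=r^{-l}\sum_{l'<l}r^{l'}g_{jl'}^*w_i .
\]
We keep the indices with $|\xi_i|\le r$. By induction $|\zeta_i|\le1$ on $T$ at the start of each stage. An index that survives every stage satisfies the conclusion.

\emph{Pruning.} We also maintain a subspace $W$, initially $\{0\}$, and write $Q=P_{W^\perp}$ and $P_i=P_{U_i}$. Before each stage, repeat the following while possible. If some $i\in T$ has $\fro{P_iQP_{i'}}>\eta$ for more than $e^{-L}|T|$ indices $i'\in T$, replace $T$ by the set of these indices and $W$ by $W+U_i$.

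This step subtracts from $Q$ the projection onto $QU_i$. It therefore lowers $\fro{QP_{i'}}^2$ by more than $\eta^2$ for every retained $i'$. That quantity starts at $2$, so there are at most $2\sqrt d$ pruning steps in the entire process. Together they reduce $|T|$ by a factor of at most $e^{2L\sqrt d}$, and always $\dim W\le4\sqrt d$.

\emph{One stage.} Suppose that $|T|\ge e^{\varepsilon d/2}$ after pruning. The vectors $P_Ww_i$ with $\norm{Qw_i}_2<\theta/4$ are at mutual distances greater than $\theta/2$. There are thus at most $(5/\theta)^{8\sqrt d}\le|T|/4$ of them.

Let $Y=|T|^{-1}\sum_{i\in T}|g^*P_Ww_i|^2$. Given the past, $\E Y\le1$ and $\E e^{Y/2}\le2$. So $Y\le\ln^2d$ except with probability $2e^{-(\ln^2d)/2}$. At least a quarter of the indices satisfy both $|g^*P_Ww_i|^2\le2Y$ and $\norm{Qw_i}_2\ge\theta/4$. For these, given $P_Wg$, the variable $\xi_i$ is Gaussian, with mean of modulus at most $1+\sqrt{2Y}$ and variance in $[\theta^2/16,1]$. Define
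\[
\varphi(z)=\exp\Bigl(-\frac{2L}r\bigl(|z|-\tfrac r2\bigr)_+\Bigr),\qquad\Phi=\frac1{|T|}\sum_{i\in T}\varphi(\xi_i).
\]
Since $\varphi=1$ on the disk of radius $r/2$, there is a constant $C_\theta$ such that
\[
\E[\Phi\mid P_Wg]\ge\phi_*:=r^2e^{-C_\theta(1+Y)} .
\]
When $Y\le\ln^2d$ and $d$ is large, $\phi_*\ge e^{-L/4}$.

After pruning, $|w_i^*Qw_{i'}|\le\eta$ for all but a fraction $e^{-L}$ of the pairs. As a function of $Qg$, the average $\Phi$ therefore satisfies, almost everywhere,
\[
\norm{\nabla\Phi}_2^2\le\frac{4L^2}{r^2|T|^2}\sum_{i,i'}\varphi(\xi_i)\varphi(\xi_{i'})|w_i^*Qw_{i'}|\le\frac{4L^2}{r^2}\bigl(\eta\Phi^2+e^{-L}\bigr).
\]
Hence, for large $d$, the function $f=\ln(\Phi+e^{-L/3})$ is Lipschitz with constant $2L\sqrt\eta/r\le d^{-1/20}$. Gaussian concentration, conditional on $P_Wg$, gives $\ln\E e^f\le\E f+o(1)$. It also gives $f\ge\E f-1/2$ except with probability $e^{-d^{1/10}/8}$. Outside this exception, $\Phi+e^{-L/3}\ge\phi_*/2$. Since $\varphi\le e^{-L}$ outside the disk of radius $r$, the surviving fraction is at least $\phi_*/2-2e^{-L/3}\ge\phi_*/4$.

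\emph{All stages.} Stop the process if $|T|$ drops below $e^{\varepsilon d/2}$. The exceptional probabilities of the executed stages sum to $o(1)$. The sum of their variables $Y$ has mean at most $kl_0=o(d)$, so it is $o(d)$ in probability. Thus, with probability $1-o(1)$, at all times
\[
|T|\ge|\mathcal I|\,r^{2kl_0}e^{-o(d)}=|\mathcal I|\,\tau^{2k}e^{-o(d)}>e^{\varepsilon d/2}.
\]
The process then runs to completion and has a survivor.
\end{proof}

\section{A Useful Lemma About Algebraic Sets}
The following is a Gaussian form of Lelong's monotonicity formula. It is closely related to the area bounds of \cite{AO,BH} for minimal surfaces through a prescribed point.

\begin{lemma}\label{lem:lelong}
Let $Y\subset\C^n$ be algebraic of pure dimension $p$, let $y\in Y$, and let $\lambda>0$. Then
\[
\int_Ye^{-\lambda\norm{z}_2^2}\,dV\ge(\pi/\lambda)^pe^{-\lambda\norm{y}_2^2}.
\]
\end{lemma}
\begin{proof}
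The case $p=0$ is trivial. By continuity we may assume that $y$ is a smooth point. On $Y'=Y-y$ put $u(z)=|e^{-\lambda y^*z}|^2$, $h_s(z)=e^{-s\norm{z}_2^2}$, and $G(s)=(s/\pi)^p\int_{Y'}uh_s\,dV$. Let $\nabla^2$ be the Laplacian of $Y'$. Then $\nabla^2u\ge0$ and $\nabla^2h_s\le(4s^2\norm{z}_2^2-4ps)h_s$.

Integration by parts is valid because the current of integration on $Y'$ is closed and has polynomial volume growth \cite[Ch.~III]{Dem}. Therefore
\[
G'(s)\le-\frac{(s/\pi)^p}{4s^2}\int_{Y'}u\,\nabla^2h_s\,dV=-\frac{(s/\pi)^p}{4s^2}\int_{Y'}h_s\,\nabla^2u\,dV\le0 .
\]
As $s\to\infty$, $G(s)\to u(0)=1$. Hence $G(\lambda)\ge1$. This is the claim, since $e^{-\lambda\norm{z+y}_2^2}=e^{-\lambda\norm{y}_2^2}u(z)h_\lambda(z)$.
\end{proof}

\end{document}
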